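# A spare colour: a short proof of the Bonamy–Kelly–Nelson–Postle theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonamy, Kelly, Nelson and Postle proved that graphs of maximum degree $\Delta$ and clique number $\omega$ have chromatic number $O(\Delta\sqrt{\ln\omega/\ln\Delta})$. They deduced this from a theorem on correspondence colouring with local list sizes. We give a short proof of that theorem in full, with its constant $72$ reduced to $25$. The proof is an induction on colourings in which every vertex receives one or two colours. It uses no local lemma, no concentration inequality and no second colouring phase.

## 1. Introduction

All graphs are finite and simple. A *cover* $(L,H)$ of a graph $G$ consists of pairwise disjoint finite lists of colours $L(v)$, $v\in V(G)$, and a graph $H$ on their union. For each edge $uv$ of $G$, the edges of $H$ between $L(u)$ and $L(v)$ form a matching, and $H$ has no other edges. In particular, there are no edges inside a list. A *colouring* of the cover is an independent set of $H$ containing exactly one colour from each list.

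This is the correspondence colouring, or DP-colouring, of Dvořák and Postle [7]. List colouring is the special case in which $H$ joins copies of the same colour at adjacent vertices. We write $\chi_{DP}(G)$ for the least $k$ such that every cover with lists of size at least $k$ has a colouring.

Let $\omega(v)$ be the size of a largest clique containing $v$, let $\chi(v)$ be the chromatic number of $G[N(v)]$, and put

$$
\mu(v,d)=\min\left\{\sqrt{\frac{\ln\omega(v)}{\ln d}},\quad \frac{\omega(v)\ln\ln d}{\ln d},\quad \frac{\log_2(\chi(v)+1)}{\ln d}\right\}.
$$

The main theorem of Bonamy, Kelly, Nelson and Postle is the following.

**Theorem A** ([5]). *Let $\Delta$ be sufficiently large, and let $G$ be a graph with $\ln^2\Delta\le\deg(v)\le\Delta$ for all $v$. Then every cover of $G$ with $|L(v)|\ge72\deg(v)\,\mu(v,\deg(v))$ for all $v$ has a colouring.*

### Previous work

The second and third terms of $\mu$ give local forms of bounds of Johansson [10]. Molloy [12] reproved the second of these by entropy compression, and Bernshteyn [3] simplified his proof and extended it to correspondence colouring. The first term was new in [5]. A precursor for the independence number is due to Bansal, Gupta and Guruganesh [2].

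The proof in [5] follows Molloy and Bernshteyn. It takes a random partial colouring and proves two tail bounds, one for the number of available colours and one for the number of uncoloured neighbours. It then applies the lopsided Lovász Local Lemma and completes the colouring in a second phase. It also needs three estimates for the average size of an independent set, two of which are quoted from Shearer [15] and Alon [1].

Davies, Kang, Pirot and Sereni [6] developed this two-phase method into a general framework with better constants. For clique number $\omega\ge3$, their bound on the chromatic number is

$$
(1+o(1))\,\Delta\,\min\left\{(\omega-2)\frac{\ln\ln\Delta}{\ln\Delta},\quad 5\sqrt{\frac{\ln(\omega-1)}{\ln\Delta}}\right\},\tag{1}
$$

and they also prove local and correspondence versions. A recent preprint of OpenAI [13] gives $\chi_{DP}(G)=O_\omega(\Delta/\ln\Delta)$ for each fixed $\omega$. That statement does not cover growing clique numbers or local list sizes, so it does not imply Theorem A.

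For triangle-free graphs there are much shorter proofs, based on Rosenfeld's counting method [14]. They are due to Hurley and Pirot [9], to Bernshteyn, Brazelton, Cao and Kang [4], and to Martinsson [11]. Hurley and Pirot also allow neighbourhoods that span few edges. Their result does not reach Theorem A, since even in a $K_4$-free graph a neighbourhood can be a balanced complete bipartite graph.

### What is new

We give a counting proof that handles dense neighbourhoods as well. It yields the following strengthening of Theorem A.

**Theorem 1.** *There is an absolute constant $d_0$ with the following property. Let $G$ be a graph without isolated vertices. Let $d_v\ge\max\{\deg(v),d_0\}$, for $v\in V(G)$, be numbers such that $d_u\ge\ln^2d_v$ whenever $u\in N(v)$. Then every cover of $G$ with*

$$|L(v)|\ge25\,d_v\,\mu(v,d_v)\qquad\text{for all }v$$

*has a colouring.*

Theorem A follows by taking $d_v=\deg(v)$, as soon as $\ln^2\Delta\ge d_0$. Taking $d_v=\Delta$ gives the three corresponding bounds in terms of the maximum degree, with no minimum degree condition, since isolated vertices can be ignored.

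The new idea is to let each vertex carry a spare colour. In a uniformly random *partial* colouring, the neighbours that block a given colour at $v$ form, after conditioning, a uniformly random independent set. This fact drives the proofs in [3, 5, 12], and it holds because any vertex can give up its colour. A vertex holding two colours can also give one up, and it remains coloured when it does. So we colour every vertex, with one or two colours, and show by induction that a vertex rarely has only one. This requires only expectations.

The form of the induction is taken from [9, 14]. The distinction between graphs with few and with many independent sets comes from [15] and [3, 5, 12]. Lemma 3 below combines a double count from [5] with a version of the counting estimate in [1, 15], and it replaces all three independent set estimates used in [5]. Apart from Jensen's inequality, the only result we quote is the classical Erdős–Szekeres bound on Ramsey numbers.

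## 2. Colouring with a spare colour

For a graph $F$, let $i(F)$ be the number of its independent sets, including the empty set, and let $\bar\alpha(F)$ be their average size. We allow $F$ to have no vertices.

**Lemma 2.** *Let $(L,H)$ be a cover of $G$. Suppose that there are positive numbers $t_v,a_v,\varepsilon_v$, for $v\in V(G)$, such that for every vertex $v$:*

**(a)** *every subgraph $F$ of $G[N(v)]$ satisfies $i(F)\le t_v$ or $\bar\alpha(F)\ge a_v$;*

**(b)** $\displaystyle |L(v)|\ \ge\ \sum_{u\in N(v)}\varepsilon_u+\frac{2t_v}{\varepsilon_v}+\frac{2\deg(v)}{a_v}.$

*Then the cover has a colouring.*

*Proof.* For $U\subseteq V(G)$, let $\Omega(U)$ be the family of independent sets of $H$ that contain one or two colours from $L(u)$ for each $u\in U$, and no other colours. A vertex is *single* in such a set if exactly one of its colours is present. We prove the following by induction on $|U|$.

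> **Claim.** The family $\Omega(U)$ is nonempty, and in a uniformly random member of it each $v\in U$ is single with probability at most $\varepsilon_v$.

This suffices: take a member of $\Omega(V(G))$ and keep one colour at each vertex.

The base case holds because $\Omega(\emptyset)=\{\emptyset\}$. Now let $v\in U$. By induction, we may choose $I$ uniformly at random from $\Omega'=\Omega(U\setminus\{v\})$.

For $c\in L(v)$, let $N_c$ be the neighbourhood of $c$ in $H$. By the matching condition, the sets $N_c$ are pairwise disjoint, and each contains at most one colour from any list. Call $c$ *free* if $I\cap N_c=\emptyset$, and *locked* if $I\setminus N_c\notin\Omega'$. We first show that

$$
1\ \le\ \mathbb P(c\text{ is locked})+t_v\,\mathbb P(c\text{ is free})+\frac{\mathbb E|I\cap N_c|}{a_v}.\tag{2}
$$

It is enough to prove this conditionally on each possible value $J$ of $I\setminus N_c$. If $J\notin\Omega'$, the first term equals $1$. If $J\in\Omega'$, let $F$ be the subgraph of $H$ induced by

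$$\{x\in N_c:\ J\cup\{x\}\in\Omega'\}.$$

The colours in $N_c$ belong to distinct neighbours of $v$. Hence $F$ is isomorphic to a subgraph of $G[N(v)]$. For the same reason, a set $S\subseteq N_c$ satisfies $J\cup S\in\Omega'$ exactly when $S$ is an independent set of $F$. So, given $J$, the set $I\cap N_c$ is a uniformly random independent set of $F$. The last two terms of (2) are then $t_v/i(F)$ and $\bar\alpha(F)/a_v$, and one of them is at least $1$ by (a). This proves (2).

We now sum (2) over $c\in L(v)$. If $c$ is locked, then $N_c$ contains the only colour of some single neighbour of $v$. As the sets $N_c$ are disjoint, there are at most as many locked colours as single neighbours. By induction, the expected number of single neighbours is at most $\sum_{u\in N(v)}\varepsilon_u$. Disjointness also gives $\sum_c|I\cap N_c|\le2\deg(v)$. Writing $A$ for the number of free colours, we obtain

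$$
|L(v)|\ \le\ \sum_{u\in N(v)}\varepsilon_u+t_v\,\mathbb EA+\frac{2\deg(v)}{a_v}.
$$

Comparing with (b) gives $\mathbb EA\ge2/\varepsilon_v$.

The members of $\Omega(U)$ are obtained, each exactly once, by adding one or two free colours to a member of $\Omega'$. Since $\mathbb EA>0$, the family $\Omega(U)$ is nonempty. The proportion of its members in which $v$ is single is

$$
\frac{\mathbb EA}{\mathbb E\left[A+\binom A2\right]}\ \le\ \frac{2\,\mathbb EA}{\mathbb E[A^2]}\ \le\ \frac2{\mathbb EA}\ \le\ \varepsilon_v .
$$

This completes the induction. ∎

## 3. The average size of an independent set

**Lemma 3.** *Let $R\ge s\ge1$ be integers, and let $F$ be a graph in which every set of $R$ vertices contains an independent set of size $s$. Then $i(F)\le(e^2R/s)^s$ or $\bar\alpha(F)\ge s/2$.*

*Proof.* Write $n=|V(F)|$ and $Z=i(F)$. If $n\ge R$, double counting the independent $s$-sets inside $R$-sets gives

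$$
Z\ \ge\ \binom nR\Big/\binom{n-s}{R-s}\ =\ \binom ns\Big/\binom Rs\ \ge\ (n/R)^s .
$$

Therefore

$$
n\le R\,Z^{1/s},\tag{3}
$$

which also holds trivially if $n<R$. Next, for $0<x<1$, Jensen's inequality gives

$$
x^{\bar\alpha(F)}\ \le\ \frac1Z\sum_{S\text{ independent}}x^{|S|}\ \le\ \frac{(1+x)^n}{Z}\ \le\ \frac{e^{xn}}Z.\tag{4}
$$

Suppose that $Z>(e^2R/s)^s$, that is, $e^s<(s/R)^{s/2}Z^{1/2}$. Take $x=s/(RZ^{1/s})<1$. Then $xn\le s$ by (3), so

$$
x^{\bar\alpha(F)}\ \le\ e^s/Z\ \le\ (s/R)^{s/2}Z^{-1/2}\ =\ x^{s/2}.
$$

Hence $\bar\alpha(F)\ge s/2$. ∎

We apply Lemma 3 to subgraphs $F$ of $G[N(v)]$, where $v$ is not isolated. Write $\omega=\omega(v)\ge2$ and $\chi=\chi(v)\ge1$. Such an $F$ is $\chi$-colourable and has no clique of size $\omega$. It follows that its hypothesis holds for each of

$$
R=\omega^{s-1},\qquad R=s^{\omega-1},\qquad R=\chi s.\tag{5}
$$

Indeed, all three values are at least $s$, and the third works by the pigeonhole principle. For the first two we use the Erdős–Szekeres bound [8]: every graph on $\binom{\omega+s-2}{s-1}$ vertices has a clique of size $\omega$ or an independent set of size $s$. This binomial coefficient is at most $\min\{\omega^{s-1},s^{\omega-1}\}$, because $\binom{p+q}{p}=\prod_{j=1}^p(1+q/j)\le(1+q)^p$.

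## 4. Proof of Theorem 1

Choose $d_0$ so that $\ln\ln d\ge1$ and $2\ln d\le d^{1/50}$ for all $d\ge d_0$.

A vertex with $\mu(v,d_v)>1/25$ has $|L(v)|>\deg(v)$, so it can be coloured whatever colours its neighbours receive. It therefore suffices to apply Lemma 2 to the subgraph induced by the other vertices. Deleting vertices only makes (a) and (b) easier to satisfy, so we may check these conditions in $G$.

Fix a vertex $v$ with $\mu(v,d_v)\le1/25$, and write $d,\mu,\omega,\chi$ for $d_v,\mu(v,d_v),\omega(v),\chi(v)$. Each of the three terms defining $\mu$ is at least $1/\ln d$, so $\mu\ge1/\ln d$. Let $s=\lceil1/(5\mu)\rceil$. Then

$$
\frac15\le s\mu\le\frac6{25}\qquad\text{and}\qquad 5\le s\le\ln d .
$$

Set $a_v=s/2$ and $t_v=d^{12/25}$, and put $\varepsilon_u=d_u^{-1/2}$ for every vertex $u$.

**Condition (a).** By Lemma 3, it is enough to show that $s\ln(e^2R/s)\le\ln t_v$ for one of the values of $R$ in (5). We choose $R$ according to which term attains the minimum in $\mu$.

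1. For the first term, take $R=\omega^{s-1}$. Since $e^2\le s\omega$,
$$s\ln(e^2R/s)\le s^2\ln\omega=(s\mu)^2\ln d .$$

2. For the second term, take $R=s^{\omega-1}$. Since $e\le s\le\ln d$,
$$s\ln(e^2R/s)\le s\omega\ln s\le s\omega\ln\ln d=s\mu\ln d .$$

3. For the third term, take $R=\chi s$. Since $2+\ln\chi\le\log_2(4\chi)\le2\log_2(\chi+1)$,
$$s\ln(e^2R/s)\le2s\log_2(\chi+1)=2s\mu\ln d .$$

As $s\mu\le6/25$, each of these bounds is at most $\frac{12}{25}\ln d=\ln t_v$.

**Condition (b).** Every neighbour $u$ of $v$ has $d_u\ge\ln^2d$, so $\varepsilon_u\le1/\ln d$. Therefore

$$
\sum_{u\in N(v)}\varepsilon_u+\frac{2t_v}{\varepsilon_v}+\frac{2\deg(v)}{a_v}
\ \le\ \frac d{\ln d}+2d^{49/50}+\frac{4d}s
\ \le\ \mu d+\mu d+20\mu d\ \le\ |L(v)| .
$$

Lemma 2 now gives the colouring. This proves Theorem 1, and with it Theorem A. ∎

## 5. A sharper constant for the maximum degree bound

This section is not needed for Theorem A. It records that the same inequalities improve the second bound in (1) for every $\omega\ge4$.

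**Corollary 4.** *Let $\omega\ge2$ be an integer. If $G$ has maximum degree at most $\Delta$ and clique number at most $\omega$, then*

$$
\chi_{DP}(G)\le(4+o(1))\,\Delta\sqrt{\frac{\ln\omega}{\ln\Delta}}
$$

*as $\Delta\to\infty$, uniformly in $\omega$.*

*Proof.* Let $F$ be an $n$-vertex subgraph of a neighbourhood with $z=\ln i(F)>1$, so that $n\ge2$. Inequality (3), with $s=\lceil\sqrt{z/\ln\omega}\,\rceil$ and $R=\omega^{s-1}$, gives

$$\ln n\le(s-1)\ln\omega+z/s\le2\sqrt{z\ln\omega}.$$

Inequality (4), with $x=1/n$, then gives

$$
\bar\alpha(F)\ \ge\ \frac{z-1}{\ln n}\ \ge\ \frac{z-1}{2\sqrt{z\ln\omega}} .
$$

The last expression increases with $z$. So for large $\Delta$, condition (a) of Lemma 2 holds at every vertex with

$$
t_v=t=\frac{\Delta}{\ln^2\Delta},\qquad a_v=a=\frac{\ln t-1}{2\sqrt{\ln t\,\ln\omega}} .
$$

Take $\varepsilon_v=1/\ln\Delta$ for all $v$. Then (b) holds for lists of size at least

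$$
\frac{3\Delta}{\ln\Delta}+\frac{2\Delta}a=(4+o(1))\,\Delta\sqrt{\frac{\ln\omega}{\ln\Delta}}.\qquad∎
$$

The spare colour costs a factor of $2$ in the term $2\deg(v)/a_v$ of Lemma 2. We do not recover the leading constant of the first bound in (1), or the sharper constants proved separately for triangle-free graphs in [5, 12].
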